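\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\dH}{d_{\mathcal{H}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of the asymptotic one-dimensional symmetry for the Fisher-KPP equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider the equation
\[
\partial_tu=\Delta u+f(u),\quad t>0,\ x\in\R^N,
\]
with a Fisher-KPP reaction and with the indicator function of a set $U$ as initial datum. Hamel and Rossi proved that, under a thickness condition on $U$ and a geometric condition that generalizes convexity, all large-time local limits of $u$ are one-dimensional and either constant or strictly monotone. We give a short proof of their theorem in its full generality. It rests on one application of the maximum principle, which bounds $u(t,x)-u(t,y)$ by a Gaussian integral over the points of $U$ that are closer to $x$ than to $y$. Symmetry and monotonicity then follow together. We also recover the description of the directions of the limit profiles.
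\end{abstract}

\section{Introduction}\label{sec:intro}

This paper deals with the local shape, at large times, of the solutions of
\begin{equation}\label{eq}
\partial_tu=\Delta u+f(u),\quad t>0,\ x\in\R^N,
\end{equation}
with $N\ge2$. The reaction $f\in C^1([0,1])$ is of the Fisher-KPP type~\cite{F,KPP}, in the sense that
\begin{equation}\label{kpp}
f(0)=f(1)=0,\qquad f>0\ \text{ in }(0,1),\qquad f'\le f'(0)\ \text{ in }[0,1].
\end{equation}
In~\cite{HR}, the last condition is replaced by the requirement that $f(s)/s$ be nonincreasing. That case is covered by~\eqref{kpp}, since then $f'(s)\le f(s)/s\le f'(0)$. We set
\[
a:=f'(0)>0,\qquad c^*:=2\sqrt a.
\]

Given a measurable set $U\subset\R^N$, we write $u$ for the bounded classical solution of~\eqref{eq} such that $u(t,\cdot)\to\ind_U$ in $L^1_{loc}(\R^N)$ as $t\to0^+$. It takes its values in $[0,1]$. Its {\em $\Omega$-limit set} $\Omega(u)$ consists of the functions $\psi$ such that
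\begin{equation}\label{Omega}
u(t_n,x_n+\cdot)\to\psi\quad\text{locally uniformly in }\R^N,
\end{equation}
for some sequences $t_n\to+\infty$ and $x_n\in\R^N$. By parabolic estimates, $\Omega(u)\subset C^2(\R^N)$. We call $\psi$ {\em one-dimensional} if $\psi(x)\equiv\Psi(x\cdot e)$ for some $e$ in the unit sphere $\Sph$ and some $\Psi:\R\to\R$, and {\em strictly monotone} if in addition $\Psi$ is strictly monotone. The problem, a parabolic counterpart of De Giorgi's conjecture~\cite{DG}, is to decide whether all elements of $\Omega(u)$ are one-dimensional.

Let us recall what is known. For bounded sets $U$, a positive answer follows from the reflection argument of Jones~\cite{J}. For sets trapped between two half-spaces, it follows from the one-dimensional theory~\cite{B} and a Liouville theorem of Berestycki and Hamel~\cite{BH}. Hamel and Rossi~\cite{HR} unified these two cases in a theorem that covers convex sets and many others, and showed that the conclusion fails for V-shaped sets; see also their survey~\cite{HRsurvey}. More recent works in related directions establish the eventual log-concavity of solutions with smooth compactly supported data for $f(s)=s(1-s)$~\cite{LZ}, and classify the entire solutions for concave $C^2$ reactions~\cite{GWZ}.

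To our knowledge, the original proof of the theorem of Hamel and Rossi is the only one in the literature. Our purpose is to give a much shorter one. Besides maximum principles and interior parabolic estimates, the only result we quote is the classical lower bound of Aronson and Weinberger~\cite{AW} on the spreading speed, stated in~\eqref{AW} below.

\section{Statement of the main results}\label{sec:results}

We write $B_r(x)$ for the open ball of center $x$ and radius $r$, and $\dH$ for the Hausdorff distance, with $\dH(\emptyset,\emptyset)=0$ and $\dH(A,\emptyset)=+\infty$ if $A\ne\emptyset$. All the results require $U$ to be thick, in the following sense:
\begin{equation}\label{thick}
\exists\,\delta>0,\quad\dH(U,U_\delta)<+\infty,\qquad\text{where }\ U_\delta:=\{x\in U:\dist(x,\partial U)\ge\delta\}.
\end{equation}
We begin with the simplest statement, which is~\cite[Theorem~2.1]{HR}.

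\begin{theorem}\label{thm:convex}
Suppose that $U$ satisfies~\eqref{thick} and that $\dH(U,U')<+\infty$ for some convex set $U'\subset\R^N$. Then each $\psi\in\Omega(u)$ is one-dimensional, and is constant or strictly monotone.
\end{theorem}

The general statement involves the set $\pi_x:=\{\xi\in\overline U:|x-\xi|=\dist(x,U)\}$ of the points of $\overline U$ nearest to $x$, and the {\em opening function}
\begin{equation}\label{opening}
\Op(x):=\sup_{\xi\in\pi_x,\ y\in U\setminus\{\xi\}}\ \frac{x-\xi}{|x-\xi|}\cdot\frac{y-\xi}{|y-\xi|},\qquad x\notin\overline U,
\end{equation}
with $\sup\emptyset=-\infty$. The next theorem is the main result of~\cite{HR} (Theorem~2.2 there).

\begin{theorem}\label{thm:main}
Suppose that $U$ satisfies~\eqref{thick} and
\begin{equation}\label{cone}
\limsup_{R\to+\infty}\Big(\sup_{\dist(x,U)=R}\Op(x)\Big)\le0.
\end{equation}
Then each $\psi\in\Omega(u)$ is one-dimensional, and is constant or strictly monotone.
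\end{theorem}

Neither hypothesis can simply be dropped, see~\cite[Section~4.4]{HR}.

We now explain the proof and compare it with the earlier one. Jones' argument, like the moving plane method of Alexandrov and Serrin~\cite{S}, compares a solution with its mirror image in a hyperplane that leaves $U$ on one side. When $U$ is unbounded, the hyperplanes one would like to use may cut $U$. Hamel and Rossi therefore truncate $U$ at a scale depending on time. They control the resulting error in $C^1$, using sums of traveling fronts and the Harnack inequality. They then separate a gradient line of the truncated solution from a half-cylinder and apply the Hopf lemma. A second truncation gives the monotonicity.

Here we reflect $u$ itself, and we allow the hyperplane to cut $U$. The difference between $u$ and its mirror image solves a linear equation whose coefficient is at most $a$. The part of $U$ lying on the wrong side thus produces an error bounded by an explicit Gaussian integral, which is negligible if that part is at distance at least $ct$ with $c>c^*$. Now, a point $x$ where $u$ is not close to $1$ is at distance at least about $c^*t$ from $U$. By~\eqref{cone}, the set $U$ seen from $x$ is almost contained in a half-space, with outer normal $e$, say. If the normal of a hyperplane through $x$ makes an angle $\theta<\pi/2$ with $e$, the wrong part of $U$ is then at distance at least about $c^*t/\sin\theta$, which is enough. Hence the limit profile is nonincreasing in every direction making an acute angle with $e$, and this forces it to depend on $x\cdot e$ only.

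Two ingredients are kept from~\cite{HR}: the choice of $e$ by projection onto $\overline U$, combined with the spreading speed, and the use of the strong maximum principle for the strict monotonicity. For the heat equation, our reflection estimate is the familiar bound given by the mirror coupling of Brownian motions~\cite{LR}.

The proof also identifies the set
\[
\mathcal E:=\big\{e\in\Sph:\ x\mapsto\Psi(x\cdot e)\text{ belongs to }\Omega(u)\text{ for some strictly decreasing }\Psi\big\},
\]
and we obtain a short derivation of~\cite[Theorem~2.4]{HR}.

\begin{theorem}\label{thm:E}
Under the assumptions of Theorem~$\ref{thm:main}$, a vector $e\in\Sph$ belongs to $\mathcal E$ if and only if there are $x_n\in\R^N$ and $\xi_n\in\pi_{x_n}$ such that
\begin{equation}\label{directions}
\dist(x_n,U)\to+\infty\quad\text{and}\quad\frac{x_n-\xi_n}{|x_n-\xi_n|}\to e\quad\text{as }n\to+\infty.
\end{equation}
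\end{theorem}

If $U=\emptyset$, then $u\equiv0$ and the three theorems are trivial. From now on, $U\ne\emptyset$.

\medskip
\noindent{\bf Outline of the paper.} Section~\ref{sec:estimate} contains the reflection estimate and the spreading bounds. Theorems~\ref{thm:main} and~\ref{thm:convex} are proved in Section~\ref{sec:symmetry}, and Theorem~\ref{thm:E} in Section~\ref{sec:E}. Section~\ref{sec:ext} discusses other initial data and other reactions.

\section{A reflection estimate and uniform spreading}\label{sec:estimate}

Let $G_t(z):=(4\pi t)^{-N/2}e^{-|z|^2/(4t)}$ be the heat kernel. We have
\begin{equation}\label{tail}
\forall\,c>c^*,\qquad\omega_c(t):=e^{at}\int_{\{|z|\ge ct\}}G_t(z)\,dz\to0\quad\text{as }t\to+\infty.
\end{equation}
Indeed, choose $\mu\in(0,1)$ with $(1-\mu)c^2/4>a$. Since $G_t(z)=\mu^{-N/2}e^{-(1-\mu)|z|^2/(4t)}G_{t/\mu}(z)$, we get $\omega_c(t)\le\mu^{-N/2}e^{(a-(1-\mu)c^2/4)t}$.

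The following estimate holds for an arbitrary measurable set $U$.

\begin{lemma}\label{lem:reflection}
Let $x\ne y$ in $\R^N$ and $H:=\{z\in\R^N:|z-x|<|z-y|\}$. Then
\begin{equation}\label{reflection}
\forall\,t>0,\qquad u(t,x)-u(t,y)\le e^{at}\int_{U\cap H}G_t(x-z)\,dz.
\end{equation}
In particular, if $u(t,x)-u(t,y)>\omega_c(t)$, then $U\cap H\cap B_{ct}(x)\ne\emptyset$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the orthogonal reflection across $\partial H$, so that $\mathcal Rx=y$. The bounded function $w(t,z):=u(t,z)-u(t,\mathcal Rz)$ vanishes for $z\in\partial H$. It solves $\partial_tw=\Delta w+bw$, where
\[
b(t,z):=\int_0^1f'\big(u(t,\mathcal Rz)+\lambda w(t,z)\big)\,d\lambda
\]
is bounded and satisfies $b\le a$.

Fix $\eps>0$. The function $g:=\ind_H\max(w(\eps,\cdot),0)$ is bounded and continuous in $\R^N$. For $t>\eps$, set $h(t,\cdot):=e^{a(t-\eps)}G_{t-\eps}*g$. Then $h\ge0$, and so $\partial_th-\Delta h=ah\ge bh$. Moreover, $h\ge w$ on $\{\eps\}\times H$ and on $(\eps,+\infty)\times\partial H$. The maximum principle for bounded functions gives $w\le h$ in $(\eps,+\infty)\times H$. Since $x\in H$ and $g\le\ind_H\,u(\eps,\cdot)$, it follows that
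\[
u(t,x)-u(t,y)\le e^{a(t-\eps)}\int_HG_{t-\eps}(x-z)\,u(\eps,z)\,dz\qquad\text{for }t>\eps.
\]
As $\eps\to0$, the functions $u(\eps,\cdot)$ stay in $[0,1]$ and converge to $\ind_U$ in $L^1_{loc}(\R^N)$, which yields~\eqref{reflection}. If $U\cap H$ does not meet $B_{ct}(x)$, the right-hand side of~\eqref{reflection} is at most $\omega_c(t)$.
\end{proof}

We next recall the spreading result of~\cite{AW}: under~\eqref{kpp}, any solution $\underline u$ of~\eqref{eq} whose initial datum ranges in $[0,1]$ and is bounded below by a positive constant on some ball satisfies
\begin{equation}\label{AW}
\forall\,c\in(0,c^*),\qquad\min_{|x|\le ct}\underline u(t,x)\to1\quad\text{as }t\to+\infty.
\end{equation}
It implies the first of the two bounds below. Both appear in~\cite[Proposition~3.1]{HR}, and only the first is needed for Theorems~\ref{thm:convex} and~\ref{thm:main}.

\begin{lemma}\label{lem:spreading}
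If $U$ satisfies~\eqref{thick}, then
\begin{align}
\forall\,c\in(0,c^*),\qquad&\inf_{\dist(x,U)\le ct}u(t,x)\to1\quad\text{as }t\to+\infty,\label{lower}\\
\forall\,c>c^*,\qquad&u(t,x)\le\omega_c(t)\quad\text{whenever }\dist(x,U)\ge ct>0.\label{upper}
\end{align}
\end{lemma}

\begin{proof}
Let $\underline u$ be the solution with initial datum $\ind_{B_\delta(0)}$. If $\dist(x,U)\le ct$, there is $x_0\in U_\delta$ with $|x-x_0|\le ct+\dH(U,U_\delta)+1$. Since $B_\delta(x_0)\subset U$, comparison gives $u(t,x)\ge\underline u(t,x-x_0)$. Thus~\eqref{lower} follows from~\eqref{AW}, used with a speed in $(c,c^*)$. Next, $f(s)\le as$ gives $u(t,\cdot)\le e^{at}G_t*\ind_U$ by comparison, whence~\eqref{upper}.
\end{proof}

\section{Asymptotic one-dimensional symmetry}\label{sec:symmetry}

\subsection{Proof of Theorem~\ref{thm:main}}

We prove the following more precise statement, which contains~\cite[Theorem~4.2]{HR}. Cases $(i)$ and $(iii)$ are exhaustive, so it implies Theorem~\ref{thm:main}.

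\begin{theorem}\label{thm:psi}
Suppose that $U$ satisfies~\eqref{thick} and~\eqref{cone}. Let $\psi$, $t_n$, $x_n$ be as in~\eqref{Omega}, and set $d_n:=\dist(x_n,U)$.
\begin{enumerate}
\item[$(i)$] If $\liminf_{n\to+\infty}d_n/t_n<c^*$, then $\psi\equiv1$.
\item[$(ii)$] If $\limsup_{n\to+\infty}d_n/t_n>c^*$, then $\psi\equiv0$.
\item[$(iii)$] If $\liminf_{n\to+\infty}d_n/t_n\ge c^*$, let $\xi_n\in\pi_{x_n}$ and let $e\in\Sph$ be any limit point of $e_n:=(x_n-\xi_n)/d_n$. Then $\psi(x)\equiv\Psi(x\cdot e)$, where $\Psi$ is constant or strictly decreasing.
\end{enumerate}
\end{theorem}

\begin{proof}
For fixed $x$, we have $|\dist(x_n+x,U)-d_n|\le|x|=o(t_n)$. Hence $(i)$ follows from~\eqref{lower}, and $(ii)$ from~\eqref{tail} and~\eqref{upper}.

Consider case $(iii)$, in which $d_n\to+\infty$. Passing to a subsequence and using parabolic estimates, we may assume that $e_n\to e$ and that
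\[
u(t_n+s,x_n+x)\to v(s,x)\quad\text{locally uniformly in }(s,x)\in\R\times\R^N,
\]
where $v$ solves~\eqref{eq} in $\R\times\R^N$ and $v(0,\cdot)=\psi$.

\medskip
\noindent{\it Step 1: monotonicity in the directions making an acute angle with $e$.} We claim that, for all $s\in\R$ and $p,q\in\R^N$,
\begin{equation}\label{claim}
(p-q)\cdot e>0\quad\Longrightarrow\quad v(s,p)\le v(s,q).
\end{equation}
Set $\nu:=(p-q)/|p-q|$ and write $\nu\cdot e=\cos\theta$ with $\theta\in[0,\pi/2)$. Choose $c>c^*$ such that $c\sin\theta<c^*$.

Suppose that $v(s,p)>v(s,q)$. By~\eqref{tail}, for all large $n$,
\[
u(t_n+s,x_n+p)-u(t_n+s,x_n+q)>\omega_c(t_n+s).
\]
Lemma~\ref{lem:reflection} then provides a point $z_n\in U$ in the ball $B_{c(t_n+s)}(x_n+p)$ which is closer to $x_n+p$ than to $x_n+q$. In other words,
\[
|x_n+p-z_n|<c\,(t_n+s)\qquad\text{and}\qquad\Big(x_n+\frac{p+q}2-z_n\Big)\cdot\nu<0.
\]
Divide these inequalities by $d_n$. The vectors $\zeta_n:=(x_n-z_n)/d_n$ are bounded, and a subsequence converges to some $\zeta$ with
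\begin{equation}\label{zeta1}
|\zeta|\le\frac c{c^*}\qquad\text{and}\qquad\zeta\cdot\nu\le0.
\end{equation}
On the other hand, $(z_n-\xi_n)/d_n=e_n-\zeta_n$, so the definition~\eqref{opening} gives
\[
(e_n-\zeta_n)\cdot e_n\le\max\big(\Op(x_n),0\big)\,|e_n-\zeta_n|,
\]
an inequality which also holds if $z_n=\xi_n$. The right-hand side tends to $0$ by~\eqref{cone}, and therefore
\begin{equation}\label{zeta2}
\zeta\cdot e\ge1.
\end{equation}
Since $|e-(\cos\theta)\nu|=\sin\theta$, we deduce from~\eqref{zeta1} and~\eqref{zeta2} that
\[
1\le\zeta\cdot e\le\zeta\cdot\big(e-(\cos\theta)\nu\big)\le\frac{c\sin\theta}{c^*}<1.
\]
This contradiction proves~\eqref{claim}.

\medskip
\noindent{\it Step 2: symmetry and strict monotonicity.} By continuity, $v(s,p)\le v(s,q)$ as soon as $p\cdot e\ge q\cdot e$. Exchanging $p$ and $q$, we see that equality holds when $p\cdot e=q\cdot e$. Thus each $v(s,\cdot)$ is a nonincreasing function of $x\cdot e$. In particular, $\psi(x)\equiv\Psi(x\cdot e)$ with $\Psi$ nonincreasing.

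If $\Psi$ is not strictly decreasing, then $\Psi(r)=\Psi(r+\ell)$ for some $r\in\R$ and $\ell>0$. The nonnegative function $v(s,x)-v(s,x+\ell e)$ solves a linear parabolic equation with bounded coefficients in $\R\times\R^N$, and it vanishes at $(0,re)$. By the strong maximum principle, it vanishes for all $s\le0$ and $x\in\R^N$. Hence $\Psi$ is $\ell$-periodic and, being monotone, it is constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:convex}}

By Theorem~\ref{thm:main}, it suffices to check~\eqref{cone}. This is the content of the next lemma.

\begin{lemma}\label{lem:convex}
If $U'$ is convex and $D:=\dH(U,U')<+\infty$, then $\Op(x)\le2\sqrt{D/\dist(x,U)}$ for all $x\notin\overline U$.
\end{lemma}

\begin{proof}
Let $R:=\dist(x,U)$, $\xi\in\pi_x$ and $y\in U\setminus\{\xi\}$. Call $\kappa$ the scalar product in~\eqref{opening}; we may assume that $\kappa>0$. From
\[
R^2\le|x-y|^2=R^2-2\kappa R\,|y-\xi|+|y-\xi|^2
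\]
we get $|y-\xi|\ge2\kappa R$. Hence the point $m:=\xi+\kappa R\,(y-\xi)/|y-\xi|$ lies on the segment $[\xi,y]$, and $|x-m|=R\sqrt{1-\kappa^2}$. The convex function $\dist(\cdot,U')$ is at most $D$ at $\xi$ and at $y$, hence also at $m$. So $\dist(m,U)\le2D$, and
\[
R-2D\le|x-m|\le R\,(1-\kappa^2/2).
\]
This gives $\kappa^2\le4D/R$.
\end{proof}

\section{Directions of the limit profiles: proof of Theorem~\ref{thm:E}}\label{sec:E}

As in~\cite{HR}, the underlying idea is that a flat profile would make a level set move too fast. We implement it by a pigeonhole argument.

\begin{proof}[Proof of Theorem~$\ref{thm:E}$]
Let $e\in\mathcal E$, and let $\psi\in\Omega(u)$ be a strictly decreasing function of $x\cdot e$. Since $\psi$ is not constant, its sequences $t_n$, $x_n$ fall under case $(iii)$ of Theorem~\ref{thm:psi}. Thus $d_n\to+\infty$, and every limit point of $(e_n)$ equals $-\nabla\psi/|\nabla\psi|=e$, the quotient being taken at any point where $\nabla\psi\ne0$. This gives~\eqref{directions}.

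Conversely, assume~\eqref{directions}, and set $d_n:=\dist(x_n,U)$ and $e_n:=(x_n-\xi_n)/d_n$. For $0\le r\le d_n$, the point $\xi_n+re_n$ is at distance $r$ from $U$, and $\xi_n$ is one of its nearest points in $\overline U$. By Lemma~\ref{lem:spreading} and~\eqref{tail}, for all large $t$,
\[
u(t,\cdot)>\tfrac12\ \text{ in }\overline U,\qquad u(t,x)<\tfrac12\ \text{ if }\dist(x,U)\ge2c^*t.
\]
Let $k_n$ be the integer part of $d_n/(8c^*)$. For $n$ large and $t\in[k_n,2k_n]$, there is therefore a largest $r\in[0,d_n]$ such that $u(t,\xi_n+re_n)\ge1/2$. Call it $r_n(t)$. It satisfies
\[
0\le r_n(t)\le4c^*k_n\le d_n/2\qquad\text{and}\qquad u\big(t,\xi_n+r_n(t)e_n\big)=\tfrac12.
\]
The $k_n$ increments $r_n(j+1)-r_n(j)$, for integers $k_n\le j<2k_n$, add up to at most $4c^*k_n$. Hence one of them, say with $j=t_n$, is at most $4c^*$. Set $y_n:=\xi_n+r_n(t_n)e_n$. For $n$ large we have $r_n(t_n+1)\le r_n(t_n)+4c^*\le d_n$, so that
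\[
u(t_n,y_n)=\tfrac12\qquad\text{and}\qquad u(t_n+1,y_n+4c^*e_n)\le\tfrac12.
\]
Along a subsequence, $u(t_n+\cdot,y_n+\cdot)$ converges locally uniformly to a solution $v$ of~\eqref{eq} in $\R\times\R^N$, with $v(0,0)=1/2\ge v(1,4c^*e)$. If $v(0,\cdot)$ were constant, uniqueness for the Cauchy problem and $f(1/2)>0$ would give $v(1,\cdot)>1/2$. Thus $v(0,\cdot)\in\Omega(u)$ is not constant. Theorem~\ref{thm:psi}, applied to $t_n$, $y_n$ and $\xi_n\in\pi_{y_n}$, shows that it is a strictly decreasing function of $x\cdot e$. Hence $e\in\mathcal E$.
\end{proof}

\section{Extensions and open questions}\label{sec:ext}

\subsubsection*{Other initial data}

The proofs apply to any measurable initial datum $0\le u_0\le\ind_U$ with the following property, which replaces~\eqref{thick}: there are $\eta,\delta,D>0$ such that each point of $U$ is within distance $D$ of the center of a ball of radius $\delta$ on which $u_0\ge\eta$. Indeed, \eqref{reflection} and~\eqref{upper} only use $0\le u_0\le\ind_U$, and~\eqref{lower} follows from~\eqref{AW} with the datum $\eta\ind_{B_\delta(0)}$. This includes the initial data considered in~\cite[Section~8]{HR}.

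\subsubsection*{Other reactions}

The role of the Fisher-KPP condition is to make the speed in~\eqref{tail} coincide with the speed in~\eqref{AW}. Without it, the argument still gives a cone of monotonicity.

\begin{proposition}\label{pro:cone}
Let $f\in C^1([0,1])$ satisfy $f(0)=f(1)=0$ and $a:=\max_{[0,1]}f'>0$, and let $U$ satisfy~\eqref{thick} and~\eqref{cone}. Suppose that the solution with initial datum $\ind_{B_\delta(0)}$, with $\delta$ as in~\eqref{thick}, satisfies~\eqref{AW} with some $c_0\in(0,2\sqrt a\,]$ in place of $c^*$. Then, for each $\psi\in\Omega(u)$, there is $e\in\Sph$ such that
\[
\nu\cdot\nabla\psi\le0\ \text{ in }\R^N\qquad\text{for all $\nu\in\Sph$ with }\ \nu\cdot e\ge\sqrt{1-c_0^2/(4a)}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:reflection} holds with this value of $a$, \eqref{tail} holds for $c>2\sqrt a$, and~\eqref{lower} holds for $c<c_0$. So, in the notation of Theorem~\ref{thm:psi}, either $\psi\equiv1$ or $\liminf_{n\to+\infty}d_n/t_n\ge c_0$. In the latter case, let $\nu\cdot e=\cos\theta$ with $\theta\in[0,\pi/2)$ and $2\sqrt a\,\sin\theta<c_0$. Repeat Step~1 with $c>2\sqrt a$ such that $c\sin\theta<c_0$. The bound in~\eqref{zeta1} becomes $|\zeta|\le c/c_0$, and the same contradiction shows that $\psi$ is nonincreasing in the direction $\nu$. The boundary of the cone is reached by continuity.
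\end{proof}

\subsubsection*{Questions not settled here}

When $c_0<2\sqrt a$, the cone in Proposition~\ref{pro:cone} is smaller than a half-space, and the symmetry conjectured for general reactions in~\cite[Conjecture~8.2]{HR} does not follow. In the Fisher-KPP case, our argument does not determine $\Psi$ either. According to~\cite[Conjecture~8.1]{HR}, it should be $0$, $1$, or a shift of the profile of the traveling front with speed $c^*$.

\end{document}
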